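\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The best constant for a monotone weight]{The best constant in the Paneah--Logvinenko--Sereda inequality for an arbitrary monotone weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaye and Mitkovski characterized the log-convex weights for which a function with correspondingly fast decaying Fourier transform is controlled by its values on a relatively dense set. We remove the convexity assumption and determine the best constant in the inequality, in every dimension and for every non-decreasing weight, up to a dilation by a dimensional factor. The same estimates give a sharp quantitative form of Beurling's quasianalyticity theorem, which was asked for by Borichev, Nazarov and Sodin.
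\end{abstract}

\maketitle

\section{Introduction}

We normalize the Fourier transform by $\wh f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}dx$. We write $|E|$ for Lebesgue measure, $\|f\|_E$ for the norm in $L^2(E)$, and $\|f\|=\|f\|_{\R^d}$. Cubes have sides parallel to the axes, and functions of $t\geq0$ act on $\wh f$ through $t=|\xi|$.

Motivated by work of Bourgain and Dyatlov \cite{BD}, Jaye and Mitkovski \cite{JM} extended the theorem of Paneah \cite{Pan} and Logvinenko--Sereda \cite{LS} from band limited functions to functions whose Fourier transform decays at the rate of a log-convex weight. In this paper we
\begin{enumerate}
\item prove their characterization for all non-decreasing weights (Theorem \ref{char}), and
\item give matching upper and lower bounds for the constant in the resulting inequality (Theorem \ref{main}).
\end{enumerate}
The second item is the main result, and the first follows from it.

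\subsection{The best constant for functions with fast decaying Fourier transform}

\begin{defn}
A Borel set $E\subset\R^d$ is \emph{$(\gamma,\ell)$-relatively dense} if $|E\cap q|\geq\gamma\ell^d$ for all cubes $q$ of side $\ell$.
\end{defn}

\begin{defn}
Given $W:[0,\infty)\to[1,\infty]$ and $C_W>0$, let $K(\gamma,\ell)\leq\infty$ be the least constant such that
$$\|W\wh f\|\leq C_W\|f\|\quad\Longrightarrow\quad\|f\|\leq K(\gamma,\ell)\|f\|_E$$
for all $f\in L^2(\R^d)$ and all $(\gamma,\ell)$-relatively dense $E$. The weight has the \emph{PLS property} if $K(\gamma,\ell)<\infty$ for all $d$, $C_W$, $\gamma$ and $\ell$.
\end{defn}

(The factor $\ell^d$ is omitted in \cite{JM}. This does not affect the PLS property.)

\begin{thm}\label{char}
A non-decreasing weight $W:[0,\infty)\to[1,\infty]$ has the PLS property if and only if
\begin{equation}\label{logint}
\int_0^\infty\frac{\log W(t)}{1+t^2}\,dt=\infty.
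\end{equation}
\end{thm}

Theorem 1.3 of \cite{JM} is this statement for lower semicontinuous weights tending to infinity such that $\log W$ is a convex function of $\log t$.

In all the quantitative statements we use the normalization
\begin{equation}\label{norm}
W\text{ is non-decreasing},\quad W=1\text{ on }[0,1],\quad C_W\geq2,\quad 0<\gamma\leq\tfrac12,
\end{equation}
and we put $U=\log(1/\gamma)$. Derivatives of convex functions are right derivatives.

\begin{defn}
Let $L>0$. An \emph{$L$-profile} is a continuous, convex, non-decreasing function $S:[0,U]\to[0,\infty)$ with
\begin{equation}\label{profile}
W\Bigl(\frac{e^uS'(u)}{L}\Bigr)\geq C_We^{S(u)}\qquad\text{for }0\leq u<U.
\end{equation}
We let $\Phi(\gamma,L)$ be the infimum of $S(U)$ over all $L$-profiles, with $\inf\varnothing=\infty$.
\end{defn}

Note that $\Phi$ is non-decreasing in $L$, and that (\ref{norm}) forces $S'(0)>L$. To motivate the definition, think of $e^{-S(u)}$ as the size of a function at distance $e^{-u}$ from a deep zero. Then $S'(u)$ is the order of vanishing seen at that distance, and $e^uS'(u)$ is the frequency needed to create it. Convexity reflects the fact that zeros created at one scale persist at smaller scales.

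\begin{thm}\label{main}
There is $A=A(d)$ such that, under (\ref{norm}), for every $\ell\geq A$,
$$\Phi(\gamma,\ell/A)\leq\log K(\gamma,\ell)\leq\Phi(\gamma,A\ell).$$
The upper bound holds for every $\ell\geq1$.
\end{thm}

Condition (\ref{logint}) is not assumed here. To make the bounds explicit, set
$$\tau(s)=\inf\{t:W(t)\geq C_We^s\},\qquad \sigma(L)=\inf\Bigl\{s\geq0:\int_0^s\frac{dr}{\tau(r)}\geq L\Bigr\}.$$

\begin{cor}\label{explicit}
Assume (\ref{norm}). There is $A=A(d)$ such that for $\ell\geq A$,
$$\sigma(\ell/A)\log\frac1\gamma\leq\log K(\gamma,\ell)\leq\sigma\Bigl(A\ell\log\frac1\gamma\Bigr).$$
If also $W(Dt)\geq W(t)^2$ for some $D\geq1$ and all $t$, then, with $A'=A'(d,D)$,
$$\gamma^{-\sigma(\ell/A)}\leq K(\gamma,\ell)\leq\gamma^{-\sigma(A'\ell)}.$$
\end{cor}

For the end-point weight of \cite{JM} this reads as follows.

\begin{prop}\label{endpoint}
Assume (\ref{norm}), with $W(t)=\exp\bigl(\frac{\alpha t}{\log(e+t)}\bigr)$ for $t>1$ and $0<\alpha\leq1$. There is $A=A(d)$ such that for $\ell\geq A$,
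$$(e+\log C_W)^{\exp(\ell/(A\alpha))}\leq\frac{\log K(\gamma,\ell)}{\log(1/\gamma)}\leq(e+\log C_W)^{\exp(A\ell/\alpha)}.$$
\end{prop}

For general weights, $K$ need not be bounded by a power of $1/\gamma$, or by any other prescribed function.

\begin{prop}\label{wild}
Let $\ell\geq A(d)$ and $C_W\geq 2$, and let $h:(0,\frac12]\to(0,\infty)$ be arbitrary. There are a weight satisfying (\ref{norm}) and (\ref{logint}), and a sequence $\gamma_j\to0$, such that $K(\gamma_j,\ell)\geq h(\gamma_j)$.
\end{prop}

We make three comments on earlier work.

(1) For band limited functions Theorem \ref{main} recovers Kovrijkine's sharp form $\gamma^{-C\ell N}$ of the constant \cite{Kov}. The upper bound in Proposition \ref{endpoint} is proved for $d=\ell=1$ in \cite[Proposition 1.4]{JM}, and our lower bound shows that its shape cannot be improved.

(2) The proof in \cite{JM} rests on the Remez inequality of Nazarov, Sodin and Volberg \cite{NSV} for Denjoy--Carleman classes, and its constant is a tower whose height grows with $d$. Multivariate Remez inequalities without this loss are now available, see Rainer \cite{Ra} and the references there, and Bhowmik and Pradhan \cite{BP} have carried the method to manifolds. These are upper bounds for smooth functions, expressed through a log-convex sequence. They do not reach Theorem \ref{char}: if the weights in Proposition \ref{wild} are chosen lacunary enough, all their log-convex minorants are $O(t)$.

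(3) The qualitative Theorem \ref{char} is a uniform relative of Beurling's theorem, recalled next, which also requires no convexity. The main novelty here is the two-sided estimate. We do not determine the best value of $A$.

\subsection{A quantitative form of Beurling's theorem}

Let $\mathcal E_n(g)$ be the error of best uniform approximation of $g\in C[-1,1]$ by polynomials of degree at most $n$, and let $1\geq e_n\downarrow0$. Beurling \cite{Be} proved that the class $\{g:\mathcal E_n(g)\leq e_n\text{ for all }n\}$ contains no non-zero function vanishing on a set of positive measure exactly when $\sum n^{-2}\log(1/e_n)=\infty$. Borichev, Nazarov and Sodin obtained asymptotic estimates for lacunary rates of approximation, and asked in \cite[\S6.1]{BNS} for a constructive proof of Beurling's theorem and a quantitative version in sharp form.

Let $K_\infty(\gamma,\ell)$ be the least constant such that $\max|g|\leq K_\infty(\gamma,\ell)\sup_E|g|$ whenever $E\subset[-1,1]$ has $|E|\geq2\gamma$ and $g\in C[-1,1]$ satisfies
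\begin{equation}\label{bern}
\mathcal E_n(g)\leq\frac{C_W}{W(n/\ell)}\max|g|\qquad\text{for all }n\geq0.
\end{equation}

\begin{thm}\label{beurling}
There is an absolute constant $A$ such that, under (\ref{norm}), for every $\ell\geq A$,
$$\Phi(\gamma,\ell/A)\leq\log K_\infty(\gamma,\ell)\leq\Phi(\gamma,A\ell).$$
\end{thm}

Every rate is covered, apart from its first few terms. With $\ell=A$, $C_W=2$ and $W(t)=2/e_{\lceil At\rceil}$ for $t>1$, condition (\ref{bern}) says that $\mathcal E_n(g)\leq e_n\max|g|$ for $n>A$.

\section{Background material on interpolation}

The letters $c,C$ denote positive constants depending only on $d$. We write $|\nabla^ng|^2=\sum_{i_1,\dots,i_n}|\partial_{i_1}\cdots\partial_{i_n}g|^2$, so that $\|\nabla^ng\|=\|(2\pi|\xi|)^n\wh g\|$.

The first lemma combines two known devices: restriction to a ray, as in Brudnyi--Ganzburg \cite{BG}, and Lagrange interpolation at separated points, as in \cite{NSV}. It is essential that the remainder does not depend on $\lambda$.

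\begin{lem}\label{local}
Let $q$ be a cube of side $r$, and let $F\subset q$ satisfy $|F|\geq\lambda|q|>0$. For $n\geq1$ and smooth $g$,
$$\|g\|_q\leq\Bigl(\frac C\lambda\Bigr)^n\|g\|_F+\frac{(Cr)^n}{n!}\sum_{j=0}^dr^j\|\nabla^{n+j}g\|_q.$$
\end{lem}

\begin{proof}
By scaling, let $r=1$. The set $F_0\subset F$ on which $|g|\leq M:=\sqrt{2/\lambda}\,\|g\|_F$ has measure at least $\lambda/2$. Fix $x\in q$. By polar coordinates there is a unit vector $\omega$ such that $\{t\in[0,\sqrt d]:x+t\omega\in F_0\}$ has length at least $c\lambda$. This set contains $n$ points $t_1<\dots<t_n$ that are $h$-separated, where $h=c\lambda/(2n)$. The polynomial $\Pi$ of degree less than $n$ that interpolates $g(x+t\omega)$ at these points satisfies
$$|\Pi(0)|\leq M\sum_{i=1}^n\frac{(\sqrt d/h)^{n-1}}{(i-1)!(n-i)!}=M\frac{(2\sqrt d/h)^{n-1}}{(n-1)!}\leq\Bigl(\frac C\lambda\Bigr)^n\|g\|_F.$$
The Lagrange remainder formula, applied to real and imaginary parts, gives $|g(x)-\Pi(0)|\leq2d^{n/2}\sup_q|\nabla^ng|/n!$. Finally, $\sup_q|\nabla^ng|\leq C\sum_{j=0}^d\|\nabla^{n+j}g\|_q$ by the Sobolev inequality applied to each component.
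\end{proof}

\begin{defn}
A set $F'$ is \emph{$(\lambda,r)$-thick over} $F$ if $F$ is covered by a countable family of cubes $q$ of side at most $r$, with multiplicity at most $2^d$ almost everywhere, each satisfying $|F'\cap q|\geq\lambda|q|$.
\end{defn}

\begin{lem}\label{step}
There is $C_0=C_0(d)\geq1$ with the following property. If $F'$ is $(\lambda,r)$-thick over $F$, $n\geq1$ and $R>0$, then for all $f\in L^2(\R^d)$,
$$\|f\|_F\leq(C_0/\lambda)^n\|f\|_{F'}+\|b\wh f\|,$$
where $b(t)=(C_0/\lambda)^n$ for $t\geq R$, while for $t<R$,
$$b(t)=\beta(t):=\Bigl(\frac{C_0rt}n\Bigr)^n\max\Bigl(1,\frac{C_0rt}n\Bigr)^d.$$
\end{lem}

\begin{proof}
Let $\wh g=\wh f\,\mathbf 1_{|\xi|<R}$. Apply Lemma \ref{local} to $g$ on each cube of the family and take the $\ell^2$ sum. We use Plancherel's theorem, the bound $n!\geq(n/e)^n$, and the bound $(2\pi rt)^j\leq C^n\max(1,rt/n)^d$ for $j\leq d$. This gives
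$$\|g\|_F\leq(C/\lambda)^n\|g\|_{F'}+\bigl\|(Cr|\xi|/n)^n\max(1,r|\xi|/n)^d\,\wh g\bigr\|.$$
Replacing $g$ by $f$ in $\|g\|_F$ and $\|g\|_{F'}$ costs at most $(1+(C/\lambda)^n)\|f-g\|$. The lemma follows by enlarging the constant.
\end{proof}

\section{The upper bound in Theorem \ref{main}}

We prove the following inequality at unit scale.

\begin{prop}\label{upper}
There is $A_1=A_1(d)\geq4$ with the following property. Let $0<\gamma\leq\frac12$, and let $S:[0,U]\to[0,\infty)$ be continuous and convex with $S'(0)\geq A_1$. Let $V:[0,\infty)\to[1,\infty]$ be non-decreasing, with $V(e^uS'(u)/A_1)\geq e^{S(u)}$ for $0\leq u<U$. If $E$ is $(\gamma,1)$-relatively dense, then for all $f\in L^2(\R^d)$,
$$\|f\|\leq e^{S(U)/2}\|f\|_E+\tfrac1{20}\|V\wh f\|.$$
\end{prop}

To deduce the upper bound in Theorem \ref{main}, dilate so that $E$ is $(\gamma,1)$-relatively dense. The weight becomes $W(t/\ell)$, and $V(t)=\max(1,W(t/\ell)/C_W)$ satisfies $\|V\wh f\|\leq\sqrt2\|f\|$. If $\ell\geq1$, every $A_1\ell$-profile $S$ meets the hypotheses of the proposition, and $S(U)\geq A_1\log2\geq2$. Hence $\|f\|\leq2e^{S(U)/2}\|f\|_E\leq e^{S(U)}\|f\|_E$.

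The proposition is proved by applying Lemma \ref{step} along a chain of sets leading from $\R^d$ to $E$. Enlarging a set by a stopping time argument is an idea taken from the comparison lemma of \cite{BNS}. Our chain does not depend on $f$, so there are no good and bad cubes; for band limited functions compare \cite[Appendix A.5]{Mar}.

\subsection{A chain of sets}

\begin{lem}\label{chain}
Let $0=u_0<\dots<u_I=U+1$, and put
$$\Delta_i=u_{i+1}-u_i,\quad\delta_i=\min(1,\Delta_i),\quad\lambda_i=4^{-d}e^{-d(2+\Delta_i)},\quad r_i=6\delta_ie^{-u_i}.$$
If $E$ is $(\gamma,1)$-relatively dense, there are sets $E_0=\R^d,E_1,\dots,E_I=E$ such that, for each $i<I$, either $E_{i+1}=E_i$ or $E_{i+1}$ is $(\lambda_i,r_i)$-thick over $E_i$.
\end{lem}

\begin{proof}
For $0\leq u<U$, let $\mathcal G(u)$ be the family of dyadic cubes $q$ of side at most $e^{-u}$ with $|E\cap q|\geq\gamma e^u|q|$, and let $G(u)$ be their union. For $u\geq U$ put $G(u)=E$. Then $G(0)=\R^d$. We claim that
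\begin{equation}\label{density}
|G(v)\cap q|\geq2^{-d}e^{-d(v-u)}|q|\qquad\text{if }q\in\mathcal G(u)\text{ and }v>u.
\end{equation}
If $v\geq U$, this holds because $\gamma e^u\geq e^{u-v}$. If $v<U$, the maximal cubes $p\in\mathcal G(v)$ that meet $q$ cover almost all of $E\cap q$, by Lebesgue's theorem. If one of them contains $q$, or has side greater than $e^{-v}/2$, then (\ref{density}) is clear. Otherwise each $p$ lies in $q$, and its parent has side at most $e^{-v}$ but is not in $\mathcal G(v)$. So $|E\cap p|\leq2^d\gamma e^v|p|$. Summing over $p$ gives $\gamma e^u|q|\leq2^d\gamma e^v|G(v)\cap q|$, which proves (\ref{density}).

Group the indices into consecutive blocks $[a,b)$, starting from $a=0$, where $b$ is the first index with $u_b\geq u_a+1$. Such a $b$ exists as long as $u_a<U$. At the endpoints of the blocks put $E_a=G(u_a)$. Once an endpoint with $u_a\geq U$ is reached, put $E_i=E$ for all $i\geq a$. It remains to define $E_i$ inside a block $[a,b)$.

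We have $\sum_{a\leq j<b}\delta_j\geq1$. Put
$$\theta_i=\sum_{i\leq j<b}\delta_j\Big/\sum_{a\leq j<b}\delta_j,$$
so that $\theta_a=1$ and $\theta_b=0$. Let $i_*$ be the first index in the block with $\theta_{i_*+1}\leq\theta_{i_*}/2$. Then
\begin{equation}\label{block}
u_b-u_a\leq2+\Delta_{i_*}.
\end{equation}
Indeed, $u_{b-1}-u_a<1$, so (\ref{block}) is clear if $\Delta_{b-1}<1$. If $\Delta_{b-1}\geq1$, then $\theta_{b-1}>1/2$, which forces $i_*=b-1$, and (\ref{block}) holds again.

Let $q$ be a maximal cube of $\mathcal G(u_a)$, of side $\ell_q$. For $i$ in the block put $h_i=(\theta_i-\theta_{i+1})\ell_q$. Then $2h_i\leq2\delta_ie^{-u_a}\leq r_i$. The cube $q$ is covered by at most $(2/\theta_{i_*})^d$ subcubes of side $\theta_{i_*}\ell_q\leq2h_{i_*}$. By (\ref{density}) and (\ref{block}), one of them, $p_{i_*}(q)$, satisfies
$$|G(u_b)\cap p_{i_*}(q)|\geq\lambda_{i_*}|p_{i_*}(q)|.$$
Choose nested cubes $p_{i_*}(q)\subset\dots\subset p_a(q)=q$, with $p_i(q)$ of side $\theta_i\ell_q$. Set
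$$E_i=\bigcup_qp_i(q)\quad(a\leq i\leq i_*),\qquad E_i=G(u_b)\quad(i_*<i\leq b).$$
The required property is now established for $i\geq i_*$.

For $a\leq i<i_*$ we have $2h_i<\theta_i\ell_q$. So $p_i(q)$ can be covered, with multiplicity at most $2^d$, by subcubes of side $2h_i$. The sides of $p_i(q)$ and $p_{i+1}(q)$ differ by $h_i$, so each subcube has at least the fraction $2^{-d}\geq\lambda_i$ of its volume in $p_{i+1}(q)$. The cubes $q$ are disjoint, and the lemma follows.
\end{proof}

\subsection{The proof of Proposition \ref{upper}}

Fix $C_1=C_1(d)\geq1$ such that $C_0/\lambda_i\leq e^{C_1(1+\Delta_i)}$ in Lemma \ref{chain}. Fix an integer $B\geq\max(8C_1,d+1)$, and put $A_2=6e^2C_0B^2$ and $A_1=11A_2$.

We first enlarge the domain of $S$. The affine map $\psi(u)=(u+1)U/(U+2)$ takes $[-1,U+1]$ onto $[0,U]$, with $\psi'\geq1/4$ and $\psi(u)\leq u+1$. Replace $S$ by $S\circ\psi$. Since $4e<11$, we now have
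\begin{equation}\label{stretched}
S'(u)\geq A_2,\qquad V(e^uS'(u)/A_2)\geq e^{S(u)}\qquad(-1\leq u<U+1),
\end{equation}
and the goal is to prove the inequality with the constant $e^{S(U+1)/2}$.

The function $\Lambda(u)=S(u)-S(u-1)$ is continuous and non-decreasing on $[0,U+1]$, and it is at most $\min(S(u),S'(u))$. Put
$$n_0=\lfloor\Lambda(0)/B\rfloor\geq4,\qquad n_i=B^in_0,$$
so that $Bn_0\leq\Lambda(0)<B^2n_0$. Let $u_0=0$. Given $u_i<U+1$, let $u_{i+1}$ be the first point at which $\Lambda=B^2n_i$, or $U+1$ if there is none. After finitely many steps $u_I=U+1$. We use the notation of Lemma \ref{chain}, and put $v_i=u_{i+1}-\delta_i\geq u_i$.

Since $\Lambda(u_i)\geq Bn_i$,
\begin{equation}\label{below}
S(u)\geq Bn_i\quad\text{and}\quad S'(u)\geq Bn_i\qquad\text{for }u\geq u_i.
\end{equation}
Also $\delta_iS'(v_i)\leq S(u_{i+1})-S(v_i)\leq\Lambda(u_{i+1})\leq B^2n_i$. So (\ref{stretched}) gives
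\begin{equation}\label{above}
V(\rho_i(u))\geq e^{S(u)}\quad\text{for }0\leq u\leq v_i,\qquad\text{where }\rho_i(u)=\frac{B^2n_ie^u}{A_2\delta_i}.
\end{equation}

Apply Lemma \ref{step} to $E_i$ and $E_{i+1}$, with $n=n_i$ and $R=\rho_i(v_i)$. Call the resulting functions $b_i$ and $\beta_i$. (If $E_{i+1}=E_i$, the conclusion of that lemma is trivial.) With $P_i=C_1\sum_{j<i}n_j(1+\Delta_j)$, iteration yields
$$\|f\|\leq e^{P_I}\|f\|_E+\sum_{i<I}e^{P_i}\|b_i\wh f\|.$$
Since $\sum_i e^{-n_i}<1/20$, it suffices to prove that, for each $i<I$,
\begin{equation}\label{goal}
P_{i+1}\leq\tfrac12S(v_i)\qquad\text{and}\qquad e^{P_i}b_i\leq e^{-n_i}V.
\end{equation}

Let $\nu$ be the step function equal to $n_j$ on $[u_j,u_{j+1})$. By (\ref{below}), $\int_0^u\nu\leq(S(u)-S(0))/B$. Hence
$$P_{i+1}\leq C_1\Bigl(2n_i+\int_0^{v_i}\nu+n_i\Bigr)\leq\frac{4C_1}BS(v_i)\leq\frac12S(v_i).$$
This is the first part of (\ref{goal}). For the second part there are three ranges of $t$.

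\emph{High frequencies.} For $t\geq\rho_i(v_i)$, (\ref{above}) and (\ref{below}) give
$$e^{P_i}b_i(t)\leq e^{P_{i+1}}\leq e^{-S(v_i)/2}V(t)\leq e^{-n_i}V(t).$$

\emph{Intermediate frequencies.} Let $t=\rho_i(u)$ with $0\leq u\leq v_i$. By the choice of $A_2$ we have $C_0r_it/n_i=e^{u-u_i-2}$, so
$$\log\beta_i(t)\leq n_i(u-u_i-2)+d\max(u-u_i,0).$$
Also $P_i\leq n_i+C_1\int_0^{u_i}\nu$. If $u\leq u_i$, then $C_1\nu\leq n_i$ on $[u,u_i)$, and so
$$C_1\int_0^{u_i}\nu\leq S(u)-S(0)+n_i(u_i-u).$$
If $u\geq u_i$, then $C_1\int_0^{u_i}\nu\leq S(u_i)-S(0)$, and $(n_i+d)(u-u_i)\leq S(u)-S(u_i)$ by (\ref{below}). In both cases
\begin{equation}\label{mid}
e^{P_i}\beta_i(\rho_i(u))\leq e^{-n_i}e^{S(u)-S(0)}.
\end{equation}
By (\ref{above}), the right side is at most $e^{-n_i}V(t)$.

\emph{Low frequencies.} For $t<\rho_i(0)$, use (\ref{mid}) with $u=0$, the monotonicity of $\beta_i$, and $V\geq1$.

This proves (\ref{goal}), and with it Proposition \ref{upper}.\qed

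\section{The lower bound in Theorem \ref{main}}

In this section trigonometric polynomials have period $1$, the distance from $x\in\R$ to $\mathbb Z$ is $\la x\ra$, and $w(x)=\log\frac1{2\la x\ra}\in[0,\infty]$.

We deepen a zero by successive small corrections of increasing degree, in the spirit of \cite[Theorem B]{BNS}. Each correction multiplies by a cutoff, which we build by the standard method of amplification with a binomial tail.

\begin{lem}\label{cutoff}
There is an absolute constant $C_2\geq1$ such that, for $v\geq0$, $0<\delta\leq1$ and $\nu\geq1$, there is an even trigonometric polynomial $h$ of degree at most $C_2\nu e^v/\delta$, with $0\leq h\leq1$ and
$$h\leq e^{-\nu(1+w-v)}\ \text{ where }w\geq v+\delta,\qquad 1-h\leq e^{-\nu(1+v-w)}\ \text{ where }w\leq v.$$
\end{lem}

\begin{proof}
Put $m=e^{-v}/2$, so that $\la x\ra/m=e^{v-w(x)}$. The Fej\'er kernel $\mathcal K_J(x)=J^{-1}(\sin\pi Jx/\sin\pi x)^2$ is at most $1/(4J\la x\ra^2)$. So its mass on $\{\la x\ra\geq a\}$ is at most $1/(2Ja)$.

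Let $J=\lceil800/(m\delta)\rceil$, and let $\chi$ be the convolution of $\mathcal K_J$ with the indicator of $\{\la x\ra\leq m(1+e^{-\delta})/2\}$. Since $1-e^{-\delta}\geq\delta/2$,
$$1-\chi\leq\frac1{400}\ \text{ if }\la x\ra\leq me^{-\delta},\qquad\chi\leq\frac m{400\la x\ra}\ \text{ if }\la x\ra\geq m.$$
Let $J'=\lceil4/m\rceil\leq5/m$ and $\kappa=\mathcal K_{J'}/J'$. Then $0\leq\kappa\leq1$ and $\kappa\leq m^2/(64\la x\ra^2)$. By Bernstein's inequality, $1-\kappa\leq32\la x\ra/m$. Thus $p=(1-\chi)(1-\kappa)$ takes values in $[0,1]$, and
$$4p\leq\frac{\la x\ra}{em}\ \text{ if }\la x\ra\leq me^{-\delta},\qquad4(1-p)\leq\frac m{e\la x\ra}\ \text{ if }\la x\ra\geq m.$$
With $k=\lceil\nu\rceil$, put $h=\sum_{j=k}^{2k}\binom{2k}jp^j(1-p)^{2k-j}$. Then $h\leq(4p)^k$ and $1-h\leq(4(1-p))^k$, and the degree of $h$ is at most $2k(J+J')$.
\end{proof}

\begin{prop}\label{lower}
There is an absolute constant $A_3$ with the following property. Assume (\ref{norm}), let $\ell\geq A_3$, and put $V(t)=W(t/\ell)/C_W$. Let $M\leq\Phi(\gamma,\ell/A_3)$ be finite. Then there are even trigonometric polynomials $F_1,\dots,F_k$ with values in $[0,1]$, numbers $1\leq T_1\leq\dots\leq T_k$ with $\deg F_j\leq T_j$, and numbers $s_1=10$, $s_{j+1}\geq2s_j$, such that
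\begin{enumerate}
\item $2T_1\leq\ell$, and $F_1\geq1/2$ on a subset of $[0,1]$ of measure $1/10$;
\item for $1\leq j<k$, we have $|F_{j+1}-F_j|\leq e^{-s_j}$, and $V(t)\leq e^{s_j/2}$ for $t<2T_{j+1}$;
\item $F_k(x)\leq e^{-M-2}$ if $\la x\ra\leq\gamma/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $A_3=1000C_2$, and write $V_-(t)=\lim_{t'\uparrow t}V(t')$. This function is lower semicontinuous and at most $V$.

\emph{Step 1: a piecewise linear function.} We construct a continuous convex function $H$ that vanishes on $[0,u_0]$ and has slope $N_j$ on $[u_j,u_{j+1}]$. We write $s_j=H(u_j)$. Start with $u_0=1/8$, $u_1=1/4$ and $N_0=80$, so that $s_0=0$ and $s_1=10$.

Suppose that $j\geq1$, that $u_j<U$, and that $N=2N_{j-1}$ satisfies
\begin{equation}\label{allowed}
V_-(4C_2Ne^{u_j})\leq e^{s_j/2}.
\end{equation}
This is true for $j=1$, because $V\leq1/2$ on $[0,\ell]$. Let $N_j$ be the largest number of the form $2^iN_{j-1}$, $i\geq1$, that satisfies (\ref{allowed}). Continue $H$ with slope $N_j$ up to the first point $u_{j+1}\leq U$ at which
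\begin{equation}\label{stop}
H(u)\geq2s_j\quad\text{and}\quad V_-(8C_2N_je^u)\leq e^{H(u)/2}.
\end{equation}
Take $u_{j+1}=U$ if there is no such point. If $u_{j+1}<U$, then (\ref{stop}) allows us to repeat the step.

We claim that we can arrange to reach an index $k\geq1$ with
\begin{equation}\label{reach}
u_k\leq U,\qquad s_k\geq M+2,\qquad s_{j+1}\geq2s_j\ \text{ for }j<k.
\end{equation}
This is clear if the process never ends. If at some stage there is no largest $N_j$, take $N_j$ sufficiently large and put $u_{j+1}=U$.

In the remaining case $H$ is defined on all of $[0,U]$, and
\begin{equation}\label{Hprofile}
V(8C_2e^uH'(u))\geq e^{H(u)/4}\qquad\text{for }1/4\leq u<U.
\end{equation}
Indeed, let $u\in[u_j,u_{j+1})$. If $H(u)\leq2s_j$, then (\ref{Hprofile}) holds because $N=2N_j$ violates (\ref{allowed}). Otherwise it holds because $u$ violates (\ref{stop}).

Let $\psi$ be the increasing affine map of $[0,U]$ onto $[1/4,U]$. Then $\psi'\geq1/2$ and $\psi(u)\leq u+1/4$. So (\ref{Hprofile}) shows that $\frac14H\circ\psi$ is an $\ell/(90C_2)$-profile, and therefore $M\leq H(U)/4$. Only the last step can fail to double $s_j$, and we discard it if it does. This leaves an index $k$ with $s_k\geq H(U)/2\geq M+2$, since $H(U)\geq10$. Thus (\ref{reach}) holds.

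\emph{Step 2: the polynomials.} For $0\leq j<k$ put $\Delta_j=u_{j+1}-u_j$ and $\delta_j=\min(1,\Delta_j)$. Then $N_j\delta_j\geq10$. Let $h_j$ be given by Lemma \ref{cutoff} with $(v,\delta,\nu)=(u_j,\delta_j,N_j\delta_j)$. Put $F_0=1$ and $F_{j+1}=F_jh_j$. Since $N_{j+1}\geq2N_j$,
$$\deg F_{j+1}\leq T_{j+1}:=2C_2N_je^{u_j}.$$
The bound on $V$ in (2) is now (\ref{allowed}). Property (1) follows from the choice of $A_3$ and the fact that $h_0\geq1-e^{-10}$ where $w\leq1/8$.

Considering the cases $\Delta_j\leq1$ and $\Delta_j>1$ separately, we find that
$$h_j\leq\exp\bigl(-N_j(\min(w,u_{j+1})-u_j)\bigr)\qquad\text{where }w\geq u_j+\delta_j.$$
It follows that
\begin{equation}\label{envelope}
F_j\leq e^{-s_j}\ \text{ where }w\geq u_j,\qquad F_j\leq e^{N_j-H(w)}\ \text{ where }w\leq u_j.
\end{equation}
For the second inequality, note that where $u_i\leq w\leq u_{i+1}$ with $i<j$ we have $F_j\leq e^{-s_i}h_i$ and $h_i\leq e^{N_i-N_i(w-u_i)}$. The first inequality and (\ref{reach}) give (3).

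It remains to show that $F_j(1-h_j)\leq e^{-s_j}$ for $1\leq j<k$. Where $w\geq u_j$, this follows from (\ref{envelope}). Suppose $w\leq u_j$. If $\Delta_j\leq1$, then
$$1-h_j\leq e^{-N_j\Delta_j}=e^{s_j-s_{j+1}}\leq e^{-s_j}.$$
If $\Delta_j>1$, then, since $H$ has slope at most $N_j$ on $[0,u_j]$,
$$F_j(1-h_j)\leq e^{N_j-H(w)}e^{-N_j(1+u_j-w)}\leq e^{-s_j}.\qedhere$$
\end{proof}

We now deduce the lower bound in Theorem \ref{main}. Choose $\phi\in L^2(\R^d)$ with $\|\phi\|=1$ and $\wh\phi$ supported in $\{|\xi|<1/2\}$. By orthogonality, $\|F(x_1)\phi\|=\|F\|_{L^2(0,1)}$ for every trigonometric polynomial $F$. Put $f=F_k(x_1)\phi(x)$, and note that
$$a:=\|F_1\|_{L^2(0,1)}\geq0.158,\qquad\epsilon:=\sum_je^{-s_j/2}\leq0.007.$$
Write $F_k=F_1+\sum_{j<k}(F_{j+1}-F_j)$. By (1) and (2),
$$\|V\wh f\|\leq a/2+\epsilon\leq a-\epsilon\leq\|f\|,\qquad\|f\|\geq e^{-2}.$$
The set $E=\{x:\la x_1\ra\leq\gamma/2\}$ is $(\gamma,1)$-relatively dense, and (3) gives $\|f\|_E\leq e^{-M-2}\leq e^{-M}\|f\|$. Dilating by $\ell$ shows that $K(\gamma,\ell)\geq e^M$. Theorem \ref{main} is proved.\qed

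\section{Consequences of Theorem \ref{main}}

\subsection{The proof of Corollary \ref{explicit}}

An $L$-profile satisfies $S'(u)\geq Le^{-u}\tau(S(u))$. Integrating, we get
$$\int_{S(0)}^{S(\log2)}\frac{ds}{\tau(s)}\geq\frac L2.$$
As $\tau$ is non-decreasing, $S(\log2)-S(0)\geq\sigma(L/2)$. By convexity, $\Phi(\gamma,L)\geq\sigma(L/2)U$.

Conversely, if $\sigma(2LU)<\infty$, then $S(u)=\sigma(2Lu)$ is convex on $[0,U]$ with $S'\geq2L\tau(S)$, so it is an $L$-profile. Hence $\Phi(\gamma,L)\leq\sigma(2LU)$. The first assertion now follows from Theorem \ref{main}.

Suppose next that $W(Dt)\geq W(t)^2$, so that $\tau(2s)\leq D\tau(s)$. It suffices to prove $\Phi(\gamma,L/C_D)\leq\Sigma U$, where $\Sigma=\sigma(L)$ and $C_D$ depends only on $D$. We may assume that $\Sigma$ is finite, and then so is $\tau$. For $0\leq s\leq\Sigma/2$ put
$$m(s)=\frac1L\int_s^\Sigma\frac{dr}{\tau(r)},\qquad a(s)=L\tau(s)m(s).$$
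Then $m(0)=1$, $-m'/m=1/a$ almost everywhere, and $s/D\leq a(s)\leq\Sigma$. For $r\leq s$ we have $a(r)\leq a(s)+s\leq(1+D)a(s)$. Define, for all $s\geq0$,
$$n(s)=\frac1{1+D}\sup_{r\leq\min(s,\Sigma/2)}a(r),\qquad u(s)=\int_0^s\frac{dr}{n(r)}.$$
The function $n$ is non-decreasing and at most $\Sigma$. So the inverse $S$ of $u$ is convex, $S'(u(s))\geq n(s)$, and $S(U)\leq\Sigma U$.

On $[0,\Sigma/2]$ we have $n\leq a$, so $e^{-u(s)}\leq m(s)$ and
$$L\tau(s)e^{-u(s)}\leq a(s)\leq(1+D)n(s).$$
For $s\geq\Sigma/2$ we have $\tau(s)\leq D(2s/\Sigma)^{\log_2D}\tau(\Sigma/2)$ and $u(s)\geq u(\Sigma/2)+s/\Sigma-1/2$. Therefore $2L\tau(s)e^{-u(s)}\leq C_Dn(s)$ for all $s$, and $S$ is an $L/C_D$-profile.\qed

\subsection{The proof of Theorem \ref{char}}

Let $\wt W$ equal $1$ on $[0,1]$ and $W$ elsewhere. For this weight and $C_W\geq2$, Fubini's theorem gives
$$\int_0^\infty\frac{ds}{\tau(s)}=\int_1^\infty\log^+\Bigl(\frac{\wt W(t)}{C_W}\Bigr)\frac{dt}{t^2}.$$
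So $\sigma$ is finite everywhere if and only if (\ref{logint}) holds.

Suppose (\ref{logint}) holds. A $(\gamma,\ell)$-relatively dense set is $(\min(\gamma,\frac12),k\ell)$-relatively dense for each integer $k\geq1$. Corollary \ref{explicit} therefore gives the PLS property for $\wt W$, and hence for $W\geq\wt W$.

Suppose (\ref{logint}) fails. Corollary \ref{explicit} shows that $K(\frac12,\ell)=\infty$ for $\wt W$ when $\ell$ is large. Since $W(1)<\infty$ and $W\leq W(1)\wt W$, the weight $W$ does not have the PLS property.\qed

\subsection{The proof of Proposition \ref{endpoint}}

The weight satisfies $W(8t)\geq W(t)^2$, so we only need to estimate $\sigma$. Put $y(s)=e+(s+\log C_W)/\alpha$. Then $\tau(s)$ is comparable to $y(s)\log y(s)$, with absolute constants. Integrating gives $y(\sigma(L))=y(0)^p$, where $\log p$ is comparable to $L/\alpha$. That is,
$$\sigma(L)=\alpha\bigl(y(0)^p-y(0)\bigr).$$
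We have $\alpha y(0)\geq\log2$ and $e+\log C_W\leq y(0)\leq(e+\log C_W)^{1/\alpha}$. So, once $L$ is large enough that $p\geq4$,
$$(e+\log C_W)^{p/2}\leq\sigma(L)\leq(e+\log C_W)^{p/\alpha}.$$
Now apply Corollary \ref{explicit} and enlarge $A$.\qed

\subsection{The proof of Proposition \ref{wild}}

Let $t_0=1$ and $t_{j+1}\geq2t_j$, and put $W=e^{t_j}$ on $(t_j,t_{j+1}]$. Then (\ref{logint}) holds. Let $\gamma_j=e^{-t_j-1}$, and let $S$ be an $L$-profile for $\gamma_j$, where $L=\ell/A\geq1$. Since $S'>1$, we have $S(t_j)\geq t_j$. Then (\ref{profile}) forces $e^{t_j}S'(t_j)>t_{j+1}$, so $\Phi(\gamma_j,L)\geq e^{-t_j}t_{j+1}$. It remains to choose each $t_{j+1}$ large enough in terms of $t_j$, and to apply Theorem \ref{main}.\qed

\section{The proof of Theorem \ref{beurling}}

Take $d=1$ and $A=\max(A_3,50A_1)$.

\emph{The lower bound.} Let $F_1,\dots,F_k$ be as in Proposition \ref{lower}. Each $F_j$ is even, so it is a polynomial in $\sin\pi x$ of degree at most $2T_j$. Define $g$ by $g(\sin\pi x)=F_k(x)$. Then $\max|g|\geq1/3$.

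Condition (\ref{bern}) is trivial for $n<2T_1$ and for $n\geq2T_k$. For $2T_j\leq n<2T_{j+1}$ it follows from
$$\mathcal E_n(g)\leq\sum_{i\geq j}e^{-s_i}\leq\tfrac13e^{-s_j/2}\leq\frac{\max|g|}{V(n)}.$$
Since $|\sin\pi x|\geq2\la x\ra$, we have $|g|\leq e^{-M-2}$ on $[-\gamma,\gamma]$. Hence $K_\infty(\gamma,\ell)\geq e^M$.

\emph{The upper bound.} Let $g$ satisfy (\ref{bern}) with $\max|g|=1$, let $|E|\geq2\gamma$, and let $S$ be an $A\ell$-profile. Put $G(x)=g(\cos2\pi x)$ and
$$n(u)=\lceil e^uS'(u)/A\rceil\leq2e^uS'(u)/A.$$
By (\ref{profile}), $G$ is uniformly within $e^{-S(u)}$ of a trigonometric polynomial of degree at most $n(u)$.

Let $N=n(1/4)$, and note that $S(1/4)\geq3$. Choose $x_0$ with $|G(x_0)|=1$. Bernstein's inequality, applied to the approximant of degree $N$, gives $|G(x)|\geq1/2$ for $|x-x_0|\leq1/(20N)$. Set
$$f=G\phi,\qquad\phi(x)=\frac{\sin\pi N(x-x_0)}{\pi\sqrt N(x-x_0)}.$$
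Then $\|\phi\|=1$, the spectrum of $\phi$ lies in $[-N/2,N/2]$, and $1/7\leq\|f\|\leq1$. With $\rho(u)=4e^uS'(u)/A\geq2n(u)$, it follows that
$$\|\wh f\|_{\{|\xi|\geq\rho(u)\}}\leq e^{-S(u)}\qquad\text{for }1/4\leq u<U.$$
Let $V(t)$ be the supremum of $1$ and the numbers $e^{S(u)/2}$ with $1/4\leq u<U$ and $\rho(u)\leq t$. Then
$$\|V\wh f\|^2=\|f\|^2+\int_0^\infty e^s\|\wh f\|^2_{\{V^2>e^s\}}\,ds\leq1+\int_0^\infty e^{-s}ds=2.$$

The set $E^*=\{x:\cos2\pi x\in E\}$ is periodic with density at least $2\gamma/\pi$, so it is $(\gamma^2,1)$-relatively dense. Let $\psi$ be the increasing affine map of $[0,2U]$ onto $[1/4,U]$, so that $\psi'\geq1/4$ and $\psi(u)\leq u+1/4$. The function $\wt S=\frac12S\circ\psi$ satisfies $\wt S'\geq A_1$ and $e^u\wt S'(u)/A_1\geq\rho(\psi(u))$. Proposition \ref{upper} therefore applies to $\wt S$, $V$ and $E^*$, and gives
$$\frac17\leq e^{S(U)/4}\sup_E|g|+\frac{\sqrt2}{20}.$$
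Since $S(U)\geq A\log2$, we conclude that $\sup_E|g|\geq\frac1{14}e^{-S(U)/4}\geq e^{-S(U)}$.\qed

\end{document}
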